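\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\H}{\textup{H}}

\title[Separability of products of abelian subgroups]{Separability of products of abelian subgroups in linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

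\begin{document}
\frenchspacing

\begin{abstract}
We prove that in a finitely generated linear group over a field of positive characteristic, every product of finitely many virtually polycyclic subgroups is separable. The main step is a proof of Skolem's exponential local-global principle in positive characteristic, in every rank. In characteristic zero we prove separability for double cosets of diagonalizable subgroups, and for longer products under a rank condition on the eigenvalues. Removing this condition is equivalent to Skolem's conjecture for number fields.
\end{abstract}

\maketitle

\section{Introduction}

A subset $X$ of a group $\Gamma$ is {\em separable} if it is closed in the profinite topology, that is, if every element outside $X$ remains outside the image of $X$ in some finite quotient of $\Gamma$. Products of subgroups are much harder to separate than single subgroups. All products of finitely generated subgroups of a free group are separable \cite{RZ}. In a polycyclic group products of two subgroups are separable, but products of three need not be \cite{LW}. Double cosets of abelian subgroups are separable in Kleinian groups of finite covolume \cite{HWZ}.

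Let ${\bf F}$ be a field. A subgroup of $\GL_n({\bf F})$ is {\em unipotent-free} if its only unipotent element is the identity. Tsouvalas \cite[Theorem 1]{Ts} proved that if ${\bf F}$ has characteristic zero, then unipotent-free abelian subgroups of finitely generated subgroups of $\GL_n({\bf F})$ are separable; see also \cite{AF}. We extend this theorem to all fields and to products of subgroups. Eigenvalues, semisimple parts and diagonalizability are understood over $\overline{\bf F}$. The {\em arithmetic rank} of a finitely generated subgroup $\Lambda<\overline{\bf F}^{\times}$ is the rank of the group of those elements of $\Lambda$ which are algebraic over the prime field.

\begin{theorem}\label{main}
Let ${\bf F}$ be any field, let $\Gamma<\GL_n({\bf F})$ be finitely generated, and let $\H_1,\ldots,\H_k$ be unipotent-free abelian subgroups of $\Gamma$. The product $\H_1\H_2\cdots\H_k$ is separable in $\Gamma$ in each of the following cases.
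\begin{enumerate}[\upshape(i)]
\item ${\bf F}$ has positive characteristic. Here the $\H_i$ may even be arbitrary virtually polycyclic subgroups of $\Gamma$.
\item $k=2$, and $h_1=h_2$ whenever $h_1\in\H_1$ and $h_2\in\H_2$ have the same semisimple part.
\item The $\H_i$ are diagonalizable, and the eigenvalues of their elements generate a group of arithmetic rank at most one.
\end{enumerate}
\end{theorem}

The case $\H_2=\{1\}$ of (ii) is the theorem of \cite{Ts}, now in every characteristic. Part (ii) also covers all double cosets $\H_1g\H_2$ of diagonalizable subgroups. In particular, it applies to any two abelian subgroups of a finitely generated subgroup of $\mathsf{U}(n)$. Neither the condition in (ii) nor diagonalizability in (iii) can be omitted (see Remark \ref{sharp}).

Parts (i) and (iii) rest on a local-global principle. Let $A$ be a finitely generated integral domain. An {\em exponential sum} over $A$ is a function
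\begin{equation}\label{expsum}
f(x)=\sum_{j=1}^s a_j\lambda_j(x),\qquad x\in\Z^r,
\end{equation}
where $a_j\in A$ and the $\lambda_j:\Z^r\rightarrow A^{\times}$ are homomorphisms. Let $\Lambda(f)$ be the group generated by the values of the $\lambda_j$. We call $f$ {\em locally solvable} if it has a zero modulo every ideal of finite index in $A$. {\em Skolem's conjecture} \cite{Sk}, in its several-variable form, asserts that a locally solvable exponential sum over a ring of $S$-integers of a number field has a zero in $\Z^r$.

\begin{theorem}\label{skolem}
Let $f$ be a locally solvable exponential sum over a finitely generated integral domain. If the characteristic is zero, assume that $\Lambda(f)$ has arithmetic rank at most one. Then $f$ has a zero in $\Z^r$.
\end{theorem}

For global function fields, this principle was conjectured by Sun \cite{Sun1}, who proved it under a non-isotriviality hypothesis \cite{Sun1} and for groups of rank one \cite{Sun2}. Theorem \ref{skolem} settles his conjecture (Corollary \ref{sun}). The analogous results for abelian varieties \cite{PV,Cr} also assume non-isotriviality. In characteristic zero, the case where $r=1$ and $\Lambda(f)$ has rank one is due to Bartolome, Bilu and Luca \cite{BBL} for number fields; see \cite{HSW} for function fields.

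The new ingredient is Proposition \ref{residual}, which makes no distinction between isotrivial and non-isotrivial equations. It turns a congruence into an identity by means of traces of Cartier operators, of the kind used by Anderson \cite{An}. We combine it with the finiteness argument behind Derksen's automata \cite{De}.

We do not remove the rank condition from Theorem \ref{main}(iii). Doing so would prove Skolem's conjecture, which is open even for $r=1$ (see \cite{Ba}), and this is the only obstacle.

\begin{theorem}\label{equiv}
Skolem's conjecture holds if and only if, in every finitely generated linear group over a field of characteristic zero, every product of finitely many diagonalizable subgroups is separable.
\end{theorem}

\section{Proof of Theorem \ref{skolem} in positive characteristic}\label{charp}

We begin with some remarks valid in any characteristic. Let $A$ be a finitely generated domain. Its maximal ideals have finite index, it embeds in its profinite completion $\widehat A$, and $A^{\times}$ is finitely generated \cite{Sa}. An exponential sum $f$ is periodic modulo each ideal of finite index, so it extends continuously to a map $\Zh^r\rightarrow\widehat A$. By compactness, $f$ is locally solvable if and only if this map has a zero.

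Local solvability is preserved when $A$ is replaced by a larger finitely generated domain, because ideals of finite index contract to ideals of finite index. The same holds for solvability modulo all finite intersections of maximal ideals. Finally, a finite system $f_1,\ldots,f_l$ with a common zero modulo every ideal of finite index may be replaced by the locally solvable sum $\sum_i T^if_i$ over $A[T]$, whose zeros are the common zeros of the $f_i$. Over a number field one may use, in place of the $T^i$, linearly independent integers of a finite extension.

For the rest of this section $A$ has characteristic $p>0$. Let $K$ be its fraction field and $\Fq$ the algebraic closure of $\mathbb{F}_p$ in $K$. We write $A^{q^m}$ and $K^{q^m}$ for the subrings of $q^m$-th powers. After normalizing $A$ and inverting one element, we may assume that $A$ is integrally closed and, by generic freeness, that $A$ has a finite basis $(\omega_i)$ over $A^q$.

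An additive map $\phi:A\rightarrow A$ is {\em $q^{-m}$-linear} if $\phi(a^{q^m}b)=a\phi(b)$ for all $a,b\in A$. Such a map is $\Fq$-linear. Define $q^{-1}$-linear maps $\kappa_i$ by $a=\sum_i\omega_i\kappa_i(a)^q$. For a word $\ii=(i_1,\ldots,i_m)$, put $\kappa_{\ii}=\kappa_{i_m}\circ\cdots\circ\kappa_{i_1}$ and $\omega_{\ii}=\omega_{i_1}\omega_{i_2}^q\cdots\omega_{i_m}^{q^{m-1}}$. Then
\begin{equation}\label{basis}
a=\sum_{|\ii|=m}\omega_{\ii}\,\kappa_{\ii}(a)^{q^m}\qquad(a\in A).
\end{equation}

Fix generators of the $\Fq$-algebra $A$. Let $A_D$ be the finite vector space spanned by the monomials of degree at most $D$ in these generators, and let $\deg a$ be the least $D\geq0$ with $a\in A_D$. Every monomial is the product of a $q^m$-th power of a monomial and a monomial from a fixed finite list. Hence for each $q^{-m}$-linear map $\phi$ there is a constant $c_\phi$ with
\begin{equation}\label{contract}
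\deg\phi(a)\leq q^{-m}\deg a+c_\phi\qquad(a\in A).
\end{equation}
Given $\lambda_1,\ldots,\lambda_s$ as in (\ref{expsum}), there are therefore constants $C_1,C_2\geq 0$ such that
\begin{equation}\label{uniform}
\deg\kappa_{\ii}(a)\leq q^{-|\ii|}\deg a+C_1,\qquad \deg\lambda_j(x)\leq C_2D
\end{equation}
for all words $\ii$, all $a\in A$, all $D$ and all $x\in\{0,\ldots,D\}^r$. The first bound follows by iterating (\ref{contract}) and summing a geometric series.

Let $\phi$ be $q^{-m}$-linear with $m\geq1$. By (\ref{contract}) there is $M$ such that $\phi(A_D)\subset A_{D-1}$ for all $D\geq M$. We define $\tr\phi\in\Fq$ to be the trace of $\phi$ on $A_M$. This does not depend on the choice of such an $M$, and it is additive in $\phi$.

For $N\geq1$ let $I_N$ be the ideal generated by the elements $b^{q^N}-b$, $b\in A$. The ring $A/I_N$ is finite and reduced, so $I_N$ is a finite intersection of maximal ideals. Below, we identify elements of $A$ with multiplication operators.

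\begin{lemma}\label{trace}
If $\phi$ is $q^{-N}$-linear and $a\in I_N$, then $\tr(\phi\circ a)=0$.
\end{lemma}

\begin{proof}
We may assume that $a=(b^{q^N}-b)c$. Then $\phi\circ a=b\circ\psi-\psi\circ b$, where $\psi=\phi\circ c$. Put $d=\deg b$. For large $D$ we have linear maps $b:A_D\rightarrow A_{D+d}$ and $\psi:A_{D+d}\rightarrow A_D$, and their two compositions have the same trace.
\end{proof}

Put $\Lambda=A^{\times}$ and $\Lambda_p=\Lambda\otimes\Z_p=\varprojlim\Lambda/\Lambda^{q^m}$. The kernel of $\Lambda\rightarrow\Lambda_p$ is the torsion subgroup $\Fq^{\times}$. The next lemma is a variant of arguments familiar from the study of unit equations in characteristic $p$; compare \cite{Vo,DM,Sun1}.

\begin{lemma}\label{indep}
Let $\mu_1,\ldots,\mu_l\in\Lambda_p$ be pairwise distinct modulo the image of $\Lambda$, and let $\mu_{i,m}\in\Lambda$ represent $\mu_i$ modulo $q^m$-th powers. Let $w_1,\ldots,w_d\in K$ be linearly independent over $\Fq$. For all large $m$, the $ld$ elements $\mu_{i,m}w_e$ are linearly independent over $K^{q^m}$.
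\end{lemma}

\begin{proof}
Call a set of pairs $\sigma=(i,e)$ {\em $m$-dependent} if the corresponding elements $\mu_{i,m}w_e$ are linearly dependent over $K^{q^m}$. If $m'\geq m$, then $\mu_{i,m'}/\mu_{i,m}\in K^{q^m}$, so an $m'$-dependent set is $m$-dependent. If the lemma fails, there is thus a minimal set $\Sigma$ which is $m$-dependent for every $m$. Choose $m_0$ such that no proper subset of $\Sigma$ is $m_0$-dependent.

For each $m\geq m_0$ choose a non-trivial relation $\sum_{\sigma\in\Sigma}\tau_{\sigma,m}=0$ with $\tau_{(i,e),m}\in\mu_{i,m}w_eK^{q^m}$. Each of these is also a relation at level $m_0$. At that level a non-trivial relation is unique up to a scalar and has no zero term. Hence, for $\sigma=(i,e)$ and $\sigma'=(i',e')$ in $\Sigma$, the element
$$\gamma=\frac{\tau_{\sigma,m}/w_e}{\tau_{\sigma',m}/w_{e'}}\in\frac{\mu_{i,m}}{\mu_{i',m}}\,(K^{\times})^{q^m}$$
is independent of $m$. Its valuation at each height one prime of $A$ is divisible by every $q^m$. As $A$ is integrally closed, $\gamma\in\Lambda$ and $\Lambda\cap(K^{\times})^{q^m}=\Lambda^{q^m}$. So $\gamma$ maps to $\mu_i/\mu_{i'}$ in $\Lambda_p$. This forces $i=i'$, and then $\gamma\in\Fq^{\times}$. Our relation is therefore a multiple of a non-trivial $\Fq$-linear relation among the $w_e$, a contradiction.
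\end{proof}

The following proposition says that solvability over the residue fields gives a solution with exponents in $\Z[\frac1p]$.

\begin{proposition}\label{residual}
Let $A$ be any finitely generated domain of characteristic $p$, let $\lambda_1,\ldots,\lambda_s:\Z^r\rightarrow A^{\times}$ be homomorphisms, and let $\mathcal{C}\subset A^s$ be finite. Suppose that the sums $f_a=\sum_ja_j\lambda_j$, $a\in\mathcal{C}$, have a common zero modulo every finite intersection of maximal ideals. Then there are a power $Q$ of $p$ and $x\in\Z^r$ such that
$$\sum_{j=1}^sa_j^Q\lambda_j(x)=0\qquad\text{for all }a\in\mathcal{C}.$$
\end{proposition}

\begin{proof}
Enlarge $A$ as above. For $N\geq1$ write $Q=q^N$. Units satisfy $u^{Q-1}\equiv1$ modulo $I_N$, so there is $x_N\in\{0,\ldots,Q-1\}^r$ with $f_a(x_N)\in I_N$ for all $a\in\mathcal{C}$. From now on $N$ runs through a sequence of factorials along which $x_N$ converges to some $\nu\in\Z_p^r$.

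Extend the $\lambda_j$ to maps $\Z_p^r\rightarrow\Lambda_p$. Partition $\{1,\ldots,s\}$ into classes $J$ according to the value of $\lambda_j(\nu)$ modulo the image of $\Lambda$. For each class let $\lambda_J$ be one of the $\lambda_j$ with $j\in J$, and choose $\gamma_j\in\Lambda$ such that
\begin{equation}\label{gamma}
\lambda_j(\nu)=\gamma_j\lambda_J(\nu)\quad\text{in }\Lambda_p\qquad(j\in J).
\end{equation}
Fix an integer $M\geq2(C_1+C_2+2)$. Let $W\subset A$ be the sum of the finite $\Fq$-vector spaces $a_j\gamma_jA_M$, over all $a\in\mathcal{C}$ and all $j$. Next, fix $m\geq1$ large enough for Lemma \ref{indep} to apply to the elements $\lambda_J(\nu)$ and a basis of $W$. Let $y\in\{0,\ldots,q^m-1\}^r$ be congruent to $\nu$ modulo $q^m$. By (\ref{gamma}) there are $\eta_j\in\Lambda$ with $\lambda_j(y)=\gamma_j\lambda_J(y)\eta_j^{q^m}$. None of these choices depends on $N$.

For large $N$ put $R=q^{N-m}$ and write $x_N=y+q^mz$ with $z\in\{0,\ldots,R-1\}^r$. Setting $u_j=\eta_j\lambda_j(z)$, we have
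\begin{equation}\label{split}
\lambda_j(x_N)=\gamma_j\lambda_J(y)u_j^{q^m}\quad(j\in J),\qquad\deg u_j\leq C_2R+\deg\eta_j.
\end{equation}

\begin{claim}\label{claim}
If $N$ is large, then $\sum_{j\in J}(a_j\gamma_j)^Ru_j=0$ for every $a\in\mathcal{C}$ and every class $J$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim}]
Fix $a\in\mathcal{C}$, a class $J_0$ and an $\Fq$-linear functional $\theta:W\rightarrow\Fq$. By the choice of $m$, there is a $K^{q^m}$-linear map $K\rightarrow K^{q^m}$ which, for all $w\in W$, sends $\lambda_{J_0}(y)w$ to $\theta(w)$ and sends $\lambda_J(y)w$ to $0$ when $J\neq J_0$. Take its $q^m$-th root and multiply by a common denominator $\Delta\in A\smallsetminus\{0\}$ of the values on the $\omega_{\ii}$, $|\ii|=m$. This gives a $q^{-m}$-linear map $\alpha:A\rightarrow A$ with
\begin{equation}\label{alpha}
\alpha(\lambda_J(y)w)=\begin{cases}\Delta\theta(w),&J=J_0,\\0,&J\neq J_0,\end{cases}\qquad(w\in W).
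\end{equation}
There are finitely many pairs $(J_0,\theta)$, and we use the same $\Delta$ for all of them. Both $\alpha$ and $\Delta$ are independent of $N$.

Let $\beta=\kappa_{\ii}$ for any word $\ii$ of length $N-m$. Then $\beta\circ\alpha$ is $q^{-N}$-linear. By Lemma \ref{trace} and (\ref{split}),
\begin{equation}\label{tracezero}
0=\tr\big(\beta\circ\alpha\circ f_a(x_N)\big)=\sum_{j=1}^s\tr\phi_j,
\end{equation}
where $\phi_j(b)=\beta\big(u_j\,\alpha(\lambda_J(y)a_j\gamma_jb)\big)$ for $j\in J$ and $b\in A$. The estimates (\ref{contract}), (\ref{uniform}) and (\ref{split}) give
$$\deg\phi_j(b)\leq\frac{\deg b}{Q}+C_1+C_2+\frac cR,\qquad\deg\beta(u_j\Delta)\leq C_1+C_2+\frac cR,$$
with a constant $c$ independent of $N$, $\ii$ and $b$. Take $N$ so large that $R\geq c$. Then $\beta(u_j\Delta)\in A_M$, and $\phi_j(A_D)\subset A_{D-1}$ for all $D\geq M$. So $\tr\phi_j$ can be computed on $A_M$, a space which was chosen before $m$ and $\alpha$.

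For $b\in A_M$ we have $a_j\gamma_jb\in W$. By (\ref{alpha}), $\phi_j$ vanishes on $A_M$ if $j\notin J_0$. If $j\in J_0$, its restriction to $A_M$ is the operator $b\mapsto\theta(a_j\gamma_jb)\,\beta(u_j\Delta)$, which has rank at most one and trace $\theta\big(a_j\gamma_j\beta(u_j\Delta)\big)$. Thus (\ref{tracezero}) says that $\theta$ vanishes on the element
$$\sum_{j\in J_0}a_j\gamma_j\,\beta(u_j\Delta)=\beta\bigg(\Delta\sum_{j\in J_0}(a_j\gamma_j)^Ru_j\bigg)$$
of $W$. This element does not depend on $\theta$, so it is zero. As this holds for every word $\ii$ of length $N-m$, and $\Delta\neq0$, the claim follows from (\ref{basis}).
\end{proof}

Raise the identity of Claim \ref{claim} to the power $q^m$ and multiply it by $\lambda_J(y)$. By (\ref{split}) we obtain
\begin{equation}\label{almost}
\sum_{j\in J}a_j^Q\gamma_j^{Q-1}\lambda_j(x_N)=0.
\end{equation}
In a basis of the free abelian group $\Lambda/\Fq^{\times}$, the conditions (\ref{gamma}) form a system of linear equations for $\nu$ with integer coefficients and integer right-hand sides. This system is solvable over $\Z_p$, hence over the localization $\Z_{(p)}$. Clearing denominators and multiplying by $q-1$, we find $x_0\in\Z^r$ and $h\geq1$ prime to $p$ with $\lambda_j(x_0)=\gamma_j^h\lambda_J(x_0)$ for all $J$ and all $j\in J$.

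Since $N$ is a large factorial, $h$ divides $Q-1$. The vector $x'=\frac{Q-1}{h}x_0$ satisfies $\gamma_j^{Q-1}=\lambda_j(x')/\lambda_J(x')$. So (\ref{almost}) gives $\sum_{j\in J}a_j^Q\lambda_j(x_N+x')=0$. Summing over $J$ proves the proposition with $x=x_N+x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{skolem} in characteristic $p$]
Let $\hat x\in\Zh^r$ be a zero of the sum (\ref{expsum}). For each $m\geq1$ write $\hat x=y_m+q^m\hat z_m$, with $y_m\in\{0,\ldots,q^m-1\}^r$ and $\hat z_m\in\Zh^r$. Put
$$\mathcal{C}_m=\Big\{\big(\kappa_{\ii}(a_j\lambda_j(y_m))\big)_{j=1}^s:|\ii|=m\Big\}\subset A^s.$$
Let $I$ be an ideal of finite index, and let $I'$ be the ideal generated by the $q^m$-th powers of its elements. Then $I'$ has finite index, since it contains a power of $I$, and $\kappa_{\ii}(I')\subset I$ for $|\ii|=m$. If $z\in\Z^r$ is close to $\hat z_m$, then $f(y_m+q^mz)\in I'$, and so
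$$\sum_j\kappa_{\ii}(a_j\lambda_j(y_m))\lambda_j(z)=\kappa_{\ii}\big(f(y_m+q^mz)\big)\in I.$$
Hence every $\mathcal{C}_m$ satisfies the hypothesis of Proposition \ref{residual}.

By (\ref{uniform}), the entries of the vectors in $\mathcal{C}_m$ have degree at most $\max_j\deg a_j+C_1+C_2$. So one set $\mathcal{C}$ equals $\mathcal{C}_m$ for infinitely many $m$. Let $Q$ and $x$ be given by Proposition \ref{residual} for $\mathcal{C}$, and choose $m$ with $\mathcal{C}_m=\mathcal{C}$ and $q^m\geq Q$. Put $x'=(q^m/Q)x\in\Z^r$. Raising the resulting identities to the power $q^m/Q$ gives
$$\sum_j\kappa_{\ii}(a_j\lambda_j(y_m))^{q^m}\lambda_j(x')=0\qquad(|\ii|=m).$$
Multiply by $\omega_{\ii}$ and sum over $\ii$. By (\ref{basis}), $f(y_m+x')=0$.
\end{proof}

\section{Proof of Theorem \ref{skolem} in characteristic zero}

We first reduce to number fields, and then treat groups of rank one. For units $t_1,\ldots,t_\rho$ and $z\in\Z^\rho$, write $t^z=\prod_it_i^{z_i}$. By continuity this makes sense for $z\in\Zh^\rho$ in any profinite ring. We need one more consequence of Proposition \ref{residual}; for abelian varieties, a similar statement is proved in \cite{Cr}.

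\begin{lemma}\label{support}
Let $t_1,\ldots,t_\rho$ be multiplicatively independent units of a finitely generated domain of characteristic $p$. Let $z_1,\ldots,z_l\in\Zh^\rho$ be non-zero vectors whose components in $\Z_p^\rho$ are zero. Then there is a maximal ideal modulo which none of the $t^{z_i}$ equals $1$.
\end{lemma}

\begin{proof}
Choose $h$ prime to $p$ such that no $z_i$ is divisible by $h$, and choose $y_i\in\Z^\rho$ congruent to $z_i$ modulo $h$. If the lemma fails, the exponential sum $\prod_i(t^{y_i+hx_i}-1)$, in the variables $x_1,\ldots,x_l\in\Z^\rho$, has a zero modulo every finite intersection of maximal ideals. Proposition \ref{residual} then gives a power $Q$ of $p$ and $x_i\in\Z^\rho$ with $\prod_i(t^{Qy_i+hx_i}-1)=0$. Thus $Qy_i+hx_i=0$ for some $i$. So $h$ divides $y_i$, a contradiction.
\end{proof}

Let $f$ be an exponential sum over a finitely generated domain $A\subset\mathbb{C}$. After inverting an element, the ring $\overline A=\overline{\Q}[A]$ is the coordinate ring of a smooth irreducible variety $U$ over $\overline{\Q}$. By Rosenlicht's theorems \cite{Ro1,Ro2}, the group $\overline A^{\times}/\overline{\Q}^{\times}$ is free abelian of finite rank, and a unit on a product of irreducible varieties is a product of units on the factors. Let $t_1,\ldots,t_\rho\in\overline A^{\times}$ represent a basis. It follows that, for every algebraically closed field $\Omega\supset\overline{\Q}$, the units of $\overline A\otimes\Omega$ are the elements $ct^e$ with $c\in\Omega^{\times}$ and $e\in\Z^\rho$. The forms $dt_i/t_i$ are linearly independent over $\Omega$, because their vectors of residues along the boundary of a normal compactification of $U$ are.

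By spreading out, we may enlarge $A$ so that the following hold, for a ring $\OO$ of $S$-integers in a number field $K$:
\begin{enumerate}[(a)]
\item $A$ is smooth over $\OO$ with geometrically integral fibres, and $A\otimes_{\OO}\overline{\Q}=\overline A$;
\item $t_i\in A^{\times}$ for all $i$, and $\Lambda(f)\subset\OO^{\times}\times\langle t_1,\ldots,t_\rho\rangle$;
\item the $t_i$ are multiplicatively independent in $A/\pp A$ for every maximal ideal $\pp$ of $\OO$.
\end{enumerate}
To arrange (c), choose $\rho$ tangent vectors to $U$ on which the forms $dt_i/t_i$ have an invertible matrix of values. We may assume that these vectors are defined over $\OO$ and that the determinant is a unit. The forms are then independent on every fibre. In a fibre of characteristic $p$, a relation $t^e=1$ with $e\neq0$ would give one with $e\notin p\Z^\rho$, and its logarithmic derivative would contradict this independence.

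Fix a maximal ideal $\pp$ of $\OO$, of residue characteristic $p$. Let $\OO_\pp\subset K_\pp$ be the completions, and put $B=A\otimes_{\OO}\OO_\pp$. This is a Noetherian domain. For each maximal ideal $\mm\supset\pp A$ of $A$, the completion $\widehat A_\mm$ is a regular local ring. It is also a completion of $B$, so it contains $B$.

\begin{lemma}\label{indep0}
Let $z_1,\ldots,z_l\in\Zh^\rho$ be pairwise distinct modulo $\Z^\rho$, and let $b_1,\ldots,b_l\in B$. If $\sum_jb_jt^{z_j}=0$ in $\widehat A_\mm$ for every maximal ideal $\mm\supset\pp A$, then all the $b_j$ are zero.
\end{lemma}

\begin{proof}
Take a counterexample with $l$ minimal, so that $l\geq2$ and no $b_j$ is zero. We may assume that $z_1=0$. Let $e_j\in\Z_p^\rho$ be the $p$-component of $z_j$, and put $\eta_j=\sum_ie_{j,i}\,dt_i/t_i$. An $\OO$-linear derivation $\partial$ of $A$ extends to $B$ and to every $\widehat A_\mm$, and by continuity $\partial(t^{z_j})=\eta_j(\partial)t^{z_j}$. Applying the operator $b_1\partial-\partial(b_1)$ to the relation removes its first term. By minimality, all coefficients of the new relation vanish. Since $\partial$ is arbitrary,
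$$d\log(b_1/b_j)=\eta_j\qquad(1\leq j\leq l)$$
as forms on $U_\Omega$, where $\Omega$ is an algebraic closure of $K_\pp$. The right-hand side is regular and the characteristic is zero, so $b_1/b_j$ has no zeros or poles on $U_\Omega$. It is therefore a constant multiple of a monomial in the $t_i$. Comparing logarithmic derivatives, we get $e_j\in\Z^\rho$ and $b_j=c_jb_1t^{-e_j}$. Here $c_j\in K_\pp^{\times}$, by (a). Hence
$$\sum_jc_jt^{z_j'}=0\quad\text{in the fraction field of each }\widehat A_\mm,\qquad\text{where }z_j'=z_j-e_j.$$
The vectors $z_j'$ are distinct and have zero $p$-component. Since the units of $\widehat A_\mm$ congruent to $1$ form a pro-$p$ group of finite index, each $t^{z'_j}$ is a root of unity in $\widehat A_\mm$.

A linear equation $d_1\zeta_1+\cdots+d_u\zeta_u=1$ with non-zero coefficients in a field of characteristic zero has only finitely many solutions in roots of unity for which no non-empty subsum vanishes \cite{Ev}. Apply this in $\Omega$ to a minimal vanishing subsum of our relation, divided by one of its terms. We obtain an integer $h\geq1$, independent of $\mm$, such that for every $\mm$ there are $i\neq j$ with $t^{h(z_i'-z_j')}=1$ in $\widehat A_\mm$. By (c), this contradicts Lemma \ref{support} for the domain $A/\pp A$.
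\end{proof}

\begin{proposition}\label{reduction}
Let $f$ be a locally solvable exponential sum over a finitely generated domain $A\subset\mathbb{C}$. There is a locally solvable exponential sum $f'$ over a ring of $S$-integers of a number field such that $\Lambda(f')\subset\Lambda(f)\cap\overline{\Q}^{\times}$, and such that $f$ has an integer zero if $f'$ has one.
\end{proposition}

\begin{proof}
Enlarge $A$ as above, and let $\hat x\in\Zh^r$ be a zero of $f$. By (b), there are linear maps $\mu_j:\Z^r\rightarrow\Z^\rho$ with $\lambda_j(x)\in\OO^{\times}t^{\mu_j(x)}$. Partition the indices into classes $J$ according to the value of $\mu_j(\hat x)$ modulo $\Z^\rho$. Choose an index in each class, and let $\lambda_J$ and $\mu_J$ be the corresponding maps. For $j\in J$ put $\chi_j=\lambda_j/\lambda_J$.

The system $(\mu_j-\mu_J)(x)=(\mu_j-\mu_J)(\hat x)$, taken over all $J$ and $j\in J$, has integer coefficients and integer right-hand sides. It is solvable over $\Zh$, so it has a solution $x_0\in\Z^r$. Let $L<\Z^r$ be the common kernel of the maps $\mu_j-\mu_J$. Then $\hat y=\hat x-x_0$ lies in $L\otimes\Zh$, and $\chi_j(L)\subset\Lambda(f)\cap\OO^{\times}$. We have
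\begin{equation}\label{grouped}
f(x_0+y)=\sum_J\lambda_J(x_0+y)\sum_{j\in J}a_j\chi_j(x_0)\chi_j(y).
\end{equation}
Put $y=\hat y$ and fix $\pp$. Each inner sum lies in $B$, and $\lambda_J(\hat x)$ is the product of $t^{\mu_J(\hat x)}$ and a unit of $\OO_\pp$. By Lemma \ref{indep0}, each inner sum is zero.

Write $a_j\chi_j(x_0)=\sum_ia_{ji}\xi_i$, where $a_{ji}\in\OO$ and the $\xi_i\in A\otimes_{\OO}K$ are linearly independent over $K$. The finitely many exponential sums $\sum_{j\in J}a_{ji}\chi_j$ on $L$ then vanish at $\hat y$ in $\OO_\pp$, for every $\pp$. So they have a common zero modulo every non-zero ideal of $\OO$. By (\ref{grouped}), a common zero $y\in L$ gives a zero $x_0+y$ of $f$. It remains to combine this system into one sum $f'$ over a larger number field, as at the start of Section \ref{charp}.
\end{proof}

The last step is a height argument modulo $\alpha^N-1$, in the spirit of \cite{BBL}.

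\begin{proof}[Proof of Theorem \ref{skolem} in characteristic zero]
By Proposition \ref{reduction} we may assume that $A$ is a ring of $S$-integers $\OO$, with $S$ containing the infinite places, and that $\Lambda(f)$ has rank at most one. Restrict $f$ to a coset of a finite-index subgroup of $\Z^r$ whose closure contains a zero of $f$. In this way we may assume that $\Lambda(f)$ is torsion-free. If it is trivial, then $f$ is constant and hence zero. Otherwise $\lambda_j(x)=\alpha^{\ell_j(x)}$, where $\alpha\in\OO^{\times}$ has infinite order and the $\ell_j:\Z^r\rightarrow\Z$ are linear.

Normalize the absolute values so that the product formula holds. Then $\prod_{v\in S}|b|_v\geq1$ for all non-zero $b\in\OO$, and $\mathsf{h}=\prod_{v\in S}\max(1,|\alpha|_v)$ is greater than $1$. For each place $v$ there is a constant $C$ with $|\alpha^N-1|_v\geq N^{-C}\max(1,|\alpha|_v)^N$ for all $N\geq2$. This follows from Baker's theorem \cite[Theorem 3.1]{Bak} if $v$ is archimedean and $|\alpha|_v=1$, and it is elementary otherwise. Hence
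\begin{equation}\label{baker}
\prod_{v\in S}|\alpha^N-1|_v\geq\mathsf{h}^Ne^{-o(N)}.
\end{equation}

Choose $x_N\in\{0,\ldots,N-1\}^r$ with $f(x_N)\in(\alpha^N-1)\OO$. Let $N$ run through a sequence of factorials along which $x_N/N$ converges to some $\nu\in\mathbb{R}^r$. Partition the indices into classes $J$ according to the fractional part $\theta_J\in[0,1)$ of $\ell_j(\nu)$, and let $\ell_J$ be one of the $\ell_j$ with $j\in J$. Define the integers
$$E_J=\ell_J(x_N)-N\lfloor\ell_J(\nu)\rfloor=\theta_JN+o(N),\qquad\varepsilon_j=(\ell_j-\ell_J)(x_N-N\nu)=o(N).$$
Then $\ell_j(x_N)\equiv E_J+\varepsilon_j$ modulo $N$. Thus $\alpha^N-1$ divides
$$G=\sum_J\alpha^{E_J}G_J,\qquad\text{where }G_J=\sum_{j\in J}a_j\alpha^{\varepsilon_j}.$$
We have $|G_J|_v\leq e^{o(N)}$ for $v\in S$, so $\prod_{v\in S}|G|_v\leq\mathsf{h}^{\theta N}e^{o(N)}$, where $\theta=\max_J\theta_J<1$. By (\ref{baker}), $G=0$ for large $N$.

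If $G_J\neq0$, the inequality $\prod_{v\in S}|G_J|_v\geq1$ shows that $|G_J|_v=e^{o(N)}$ for every $v\in S$. At a place with $|\alpha|_v>1$, the non-zero terms $\alpha^{E_J}G_J$ therefore have distinct exponential growth rates. So $G=0$ forces $G_J=0$ for all $J$, once $N$ is large.

Finally, the integer linear system $(\ell_j-\ell_J)(x)=(\ell_j-\ell_J)(\nu)$ has a real solution, so it has a solution $\nu_0\in\Q^r$. For large $N$ the vector $x=x_N-N\nu_0$ is integral and satisfies $(\ell_j-\ell_J)(x)=\varepsilon_j$. Hence $f(x)=\sum_J\alpha^{\ell_J(x)}G_J=0$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{equiv}}

Let $\Gamma<\GL_n({\bf F})$ be finitely generated. A unipotent-free abelian subgroup of $\Gamma$ is finitely generated. Indeed, it is triangular after conjugation in $\GL_n(\overline{\bf F})$, and the diagonal entries embed it in $(A^{\times})^n$ for a finitely generated subring $A\subset\overline{\bf F}$.

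\begin{lemma}\label{translate}
Let $\H_1,\ldots,\H_k<\Gamma$ be diagonalizable, let $g_0,\ldots,g_k\in\Gamma$, and let $g\in\Gamma$ lie in the profinite closure of $X=g_0\H_1g_1\cdots\H_kg_k$. There is a locally solvable exponential sum $f$, over a domain of the same characteristic as ${\bf F}$, such that $g\in X$ if $f$ has an integer zero. Moreover, $\Lambda(f)$ lies in the group generated by the eigenvalues of the elements of the $\H_i$.
\end{lemma}

\begin{proof}
Choose surjective homomorphisms $h_i:\Z^{r_i}\rightarrow\H_i$. We can write $h_i(x)=\sum_l\lambda_{il}(x)P_{il}$, where the $P_{il}$ are fixed projections and the $\lambda_{il}(x)$ are the eigenvalues. So the entries of
$$g_0h_1(x_1)g_1\cdots h_k(x_k)g_k-g$$
are exponential sums in $(x_1,\ldots,x_k)$ over a finitely generated subring $A\subset\overline{\bf F}$, which we choose so that $\Gamma<\GL_n(A)$. For each ideal $I$ of finite index, $g$ lies in the image of $X$ in the finite group $\GL_n(A/I)$. Hence these sums have a common zero modulo $I$. Combine them into a single sum over $A[T]$.
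\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (iii) follows from Lemma \ref{translate} and Theorem \ref{skolem}.

For (i), let ${\bf F}$ have characteristic $p$ and let $\H<\Gamma$ be virtually polycyclic. By the Lie--Kolchin theorem, $\H$ has a triangularizable subgroup of finite index. The unipotent elements of this subgroup form a finitely generated nilpotent torsion group, which is finite. As $\Gamma$ is residually finite, $\H$ has a triangularizable unipotent-free subgroup $\H'$ of finite index, and $\H'$ is finitely generated abelian. If $p^a\geq n$, the $p^a$-th powers of the elements of $\H'$ are semisimple, so they form a diagonalizable subgroup of finite index. Thus $\H_1\cdots\H_k$ is a finite union of sets $X$ as in Lemma \ref{translate}. Each of them is separable by Theorem \ref{skolem}.

For (ii) we may now assume that ${\bf F}$ has characteristic zero. We use the following consequence of the theorems of Chevalley \cite{Ch} and Grunewald--Segal \cite{GS}, which is \cite[Proposition 2]{Ts}: if $A$ is a finitely generated domain of characteristic zero and $h\geq1$, there is an ideal $I$ of finite index such that every unit congruent to $1$ modulo $I$ is the $h$-th power of a unit. It implies that the profinite completion of $A^{\times}$ injects into $\widehat A^{\times}$.

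The finitely generated abelian group $G=\H_1\times\H_2$ acts on $n\times n$ matrices by $(h_1,h_2)\cdot Y=h_1Yh_2^{-1}$, and $\H_1\H_2=G\cdot\textup{I}_n$. Let $V$ be the $\overline{\bf F}$-span of this orbit, and let $\chi_1,\ldots,\chi_l$ be the characters of $G$ occurring in the composition factors of $V$. Since $G$ is abelian, each $\chi_i$ occurs as a quotient of $V$, and $\textup{I}_n$ has non-zero image in this quotient. So there is a linear map $\Phi$ from the space of matrices to $\overline{\bf F}^{\,l}$ with
$$\Phi(\gamma\cdot\textup{I}_n)=\chi(\gamma):=(\chi_1(\gamma),\ldots,\chi_l(\gamma))\qquad(\gamma\in G).$$
If $\gamma=(h_1,h_2)\in\ker\chi$, then $\gamma$ is unipotent on $V$, so its semisimple part fixes $\textup{I}_n$. This means that $h_1$ and $h_2$ have the same semisimple part. By hypothesis $h_1=h_2$. Thus $\ker\chi$ fixes $\textup{I}_n$.

Let $g$ lie in the closure of $\H_1\H_2$. Choose a finitely generated ring $A\subset\overline{\bf F}$ containing the entries of the elements of $\Gamma$, the coefficients of $\Phi$, and the inverses of the non-zero coordinates of $\Phi(g)$. By compactness, there is $\hat\gamma$ in the profinite completion of $G$ with $\hat\gamma\cdot\textup{I}_n=g$ over $\widehat A$. Then $\chi(\hat\gamma)=\Phi(g)$ in $(\widehat A^{\times})^l$. In particular $\Phi(g)\in(A^{\times})^l$, and the same equality holds in the profinite completion of $(A^{\times})^l$. Profinite completion is exact on finitely generated abelian groups, and these groups are residually finite. Hence $\Phi(g)=\chi(\gamma_0)$ for some $\gamma_0\in G$, and $\gamma_0^{-1}\hat\gamma$ lies in the closure of $\ker\chi$. It follows that $g=\hat\gamma\cdot\textup{I}_n=\gamma_0\cdot\textup{I}_n\in\H_1\H_2$.
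\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Skolem's conjecture implies the separability statement by Lemma \ref{translate} and Proposition \ref{reduction}.

Conversely, let (\ref{expsum}) be locally solvable over a ring of $S$-integers $\OO$. Let $\Lambda$ be the multiplicative group generated by $\Lambda(f)$ and a finite set of non-zero ring generators of $\OO$, and let $A$ be the ring generated by $\Lambda$. Then $f$ is locally solvable over $A$. The matrices
$$\tau(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\ a\in A,\qquad\delta(u)=\begin{pmatrix}u&0\\0&1\end{pmatrix},\ u\in\Lambda,$$
generate the finitely generated group $A\rtimes\Lambda$. Put $\Gamma=(A\rtimes\Lambda)\times(\Z^r)^s$, where the second factor is realized as a block of diagonal matrices. Let $\iota_1,\ldots,\iota_s:\Z^r\rightarrow(\Z^r)^s$ be the inclusions of the factors, and set $\iota_0=\iota_{s+1}=0$ and $\lambda_0=\lambda_{s+1}=1$. For $0\leq j\leq s$, the elements
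$$h_j(x)=\Big(\delta\big(\lambda_{j+1}(x)/\lambda_j(x)\big),\ \iota_{j+1}(x)-\iota_j(x)\Big),\qquad x\in\Z^r,$$
form a diagonal subgroup $\H_j<\Gamma$. The set $X=\H_0\tau(a_1)\H_1\cdots\tau(a_s)\H_s$ is a translate of a product of conjugates of the $\H_j$, so it is separable by assumption.

The element $h_0(x_0)\tau(a_1)h_1(x_1)\cdots\tau(a_s)h_s(x_s)$ has trivial second component exactly when $x_0=\cdots=x_s$, and in that case it equals $\tau(f(x_0))$. A normal subgroup of finite index in $\Gamma$ meets $\tau(A)$ in a $\Lambda$-invariant subgroup of finite index, that is, in $\tau(I)$ for an ideal $I$ of finite index. Since $f$ is locally solvable, the identity lies in the closure of $X$. So it lies in $X$, and $f$ has a zero.
\end{proof}

\begin{rmk}\label{sharp}
In characteristic zero, a product of two unipotent-free cyclic subgroups need not be separable. In the notation of the last proof, let $\Gamma<\GL_2(\Q)$ be generated by $\delta(2)$, $\tau(1)$ and $3\textup{I}_2$, and let $\H_1=\langle3\tau(1)\rangle$ and $\H_2=\langle3\textup{I}_2\rangle$. Their eigenvalues generate a group of rank one, and $\H_1\H_2=\tau(\Z)\times\H_2$. Conjugation by $\delta(2)$ maps this subgroup into itself, so it normalizes its image in every finite quotient. Hence $\tau(\frac12)=\delta(2)^{-1}\tau(1)\delta(2)$ lies in the closure of $\H_1\H_2$, but not in $\H_1\H_2$. The same argument, applied to $\mathbb{F}_p[T]<\mathbb{F}_p[T^{\pm1}]\rtimes\langle T\rangle$, shows that Theorem \ref{main}(i) does not extend to arbitrary abelian subgroups.
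\end{rmk}

We end by deducing Sun's conjecture, as stated in \cite[Conjecture 1]{Sun2}.

\begin{corollary}\label{sun}
Let $K$ be a global function field, $\Sigma$ a cofinite set of its places, and $\Lambda<K^{\times}$ a finitely generated subgroup with closure $\overline\Lambda$ in $\prod_{v\in\Sigma}K_v^{\times}$. For every closed $K$-subvariety $Y\subset\mathbb{A}^d$, the points of $Y$ with coordinates in $\Lambda$ are dense among the points of $Y$ with coordinates in $\overline\Lambda$.
\end{corollary}

\begin{proof}
Let $\xi\in\overline\Lambda^{\,d}$ be a point of $Y$, and let $\mathcal{U}$ be an open subgroup of $(\prod_{v\in\Sigma}K_v^{\times})^d$. Such subgroups form a basis of neighbourhoods of the identity. Choose $\gamma\in\Lambda^d\cap\xi\mathcal{U}$ and a surjective homomorphism $\lambda:\Z^r\rightarrow\Lambda^d\cap\mathcal{U}$. Then $\xi$ lies in the closure of $\gamma\lambda(\Z^r)$.

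Let $P_1,\ldots,P_l$ be equations for $Y$. Let $A$ be a ring of $S$-integers of $K$ containing $\Lambda$ and the coefficients of the $P_i$, where $S$ is finite, non-empty, and contains every place outside $\Sigma$. Since $P_i(\xi)=0$, the exponential sums $P_i(\gamma\lambda(x))$ have a common zero modulo every non-zero ideal of $A$. By Theorem \ref{skolem} they have a common zero $x\in\Z^r$. Then $\gamma\lambda(x)$ is a point of $Y$ in $\Lambda^d\cap\xi\mathcal{U}$.
\end{proof}

\end{document}
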